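\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newtheorem{Lem}{Lemma}
\newtheorem{Theo}{Theorem}
\begin{document}
\title{The exponential sum over squarefree integers below the square root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $S(\alpha)=S(\alpha,N)=\sum_{n\le N}\mu^2(n)e(\alpha n)$. In their work on sums of squarefree numbers, Br\"udern and Perelli \cite{BP} obtained the bound $S(\alpha)\ll N^{1+\varepsilon}Q^{-1}$ on the usual minor arcs of level $Q\le N^{3/7}$. Schlage-Puchta \cite{SP} and Tolev \cite{To} reached $Q\le N^{1/2}$, which amounts to
\[
S(\alpha)\ll N^{1+\varepsilon}q^{-1}+N^\varepsilon q\qquad\big((a,q)=1,\ |q\alpha-a|\le q^{-1}\big).
\]
Robles, Zaharescu and Zeindler \cite{RZZ} replaced $N^\varepsilon$ by a power of $\log N$, and observed that further progress has to take the factorization of $q$ into account. None of these bounds is ever smaller than $N^{1/2}$, although Balog and Ruzsa \cite{BR} showed that the mean value of $|S(\alpha)|$ has order $N^{1/3}$. Here we determine exactly for which $\alpha$ the exponent $\frac12$ can be lowered.

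Let $\sigma(\alpha)$ be the infimum of all $s$ such that $S(\alpha,N)\ll N^s$ as $N\to\infty$. Let $\tau(\alpha)\in[0,\infty]$ be the supremum of all $t$ such that $\|\alpha d^2\|\le d^{-t}$ for infinitely many squarefree $d$.

\begin{Theo}\label{thm:exponent}
A real number $\alpha$ satisfies $\sigma(\alpha)<\frac12$ if and only if $\tau(\alpha)<2$. More precisely, with $\tau=\tau(\alpha)$ and $\infty/\infty=1$,
\[
\sigma(\alpha)=\frac{\tau}{\tau+2}\quad(\tau\ge2),\qquad
\sigma(\alpha)\le\max\Big(\frac25+\frac{\tau}{5(\tau+2)},\frac{99}{200}\Big)\quad(\tau<2).
\]
\end{Theo}

Thus beyond $Q=N^{1/2}$ the minor arcs should be defined by square denominators. Let $\mathfrak n(Q)$ be the set of all $\alpha$ with $\|\alpha d^2\|>Q/N$ for every positive integer $d\le Q^{1/2}$. Its complement in $[0,1]$ has measure at most $2Q^{3/2}/N$, so the natural range is $Q\le N^{2/3}$.

\begin{Theo}\label{thm:minor}
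Let $N^{1/2}\le Q\le N^{2/3}$ and $\alpha\in\mathfrak n(Q)$. Then
\[
S(\alpha)\ll N^{1/2+\varepsilon}\big(N^{1/2}/Q\big)^{1/5}.
\]
If $l$ is a fixed positive integer and $Q\le N^{1/2+1/(37l^2)}$, the exponent $\frac15$ may be replaced by $\frac{l}{3l+2}$.
\end{Theo}

In particular $S(\alpha)\ll N^{7/15+\varepsilon}$ whenever $\|\alpha d^2\|\gg_\varepsilon d^{-1-\varepsilon}$ for all $d$. We also obtain an asymptotic formula on the whole circle. For a reduced fraction $b/q$ with $q$ cubefree, let $\rho$ be the product of the primes dividing $q$, put $\beta=\alpha-b/q$, and call $\rho^{-2}\min(N,|\beta|^{-1})$ the \emph{weight} of $b/q$. Write
\[
G(q)=\sum_{q\mid d^2}\frac{\mu(d)}{d^2}=\frac6{\pi^2}\prod_{p\mid q}\frac1{1-p^2},\qquad I(\beta)=\int_0^Ne(\beta y)\,dy.
\]

\begin{Theo}\label{thm:uniform}
Uniformly for all real $\alpha$ we have
\[
S(\alpha)=\sum G(q)I(\alpha-b/q)+\mathcal O\big(N^{1/2-1/200+\varepsilon}\big),
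\]
where the sum runs over the fractions of weight greater than $N^{19/40}$.
\end{Theo}

These results depend on the number $R(\alpha;D,X)$ of reduced fractions $a/d^2$ with $d\le D$ and $|\alpha-a/d^2|\le1/X$. Up to a bounded factor, $X\sup_\alpha R(\alpha;D,X)$ is the best constant in the large sieve inequality for the moduli $d^2\le D^2$ and sequences of length $X$. Consider the estimate
\begin{equation}\label{eq:count}
R(\alpha;D,X)\ll D^\varepsilon\big(1+D^3/X+(D^4/X)^\kappa\big)\qquad(D\ge1,\ X>0).
\end{equation}
Zhao \cite{Zh} conjectured that the last term can be omitted. Baier and Zhao \cite{BZ} proved \eqref{eq:count} with $\kappa=\frac12$. The counting lemma of \cite{SP} has essentially the same strength, and this value of $\kappa$ is the source of the barrier $N^{1/2}$. Baier \cite{Ba} obtained $\kappa=\frac13$ under Hooley's Hypothesis $R^*$ for short Sali\'e sums. Very recently Baier, Corrigan, Lynch and Zhao \cite{BCLZ} proved \eqref{eq:count} unconditionally with $\kappa=\frac25$. The size of $S(\alpha)$ just below $N^{1/2}$ is governed by the case in which $X$ is close to $D^4$. There we go beyond $\frac25$, and come arbitrarily close to the conditional exponent.

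\begin{Theo}\label{thm:count}
Let $l$ be a fixed positive integer, and let $1\le D^4\le X^{1+1/(11l^2)}$. Then, uniformly in $\alpha$,
\[
R(\alpha;D,X)\ll X^\varepsilon\big(1+D^4/X\big)^{(l+1)/(3l+2)}.
\]
Hence in this range the large sieve for square moduli holds with the constant $\mathcal O\big(X^{1+\varepsilon}(1+D^4/X)^{(l+1)/(3l+2)}\big)$.
\end{Theo}

Theorem~\ref{thm:count} is unconditional and independent of \cite{BCLZ}. It says nothing at the critical point $X=D^3$, and we do not reach the bound $N^{1+\varepsilon}Q^{-1}$ which Zhao's conjecture suggests in Theorem~\ref{thm:minor}.

We quote two results from recent preprints. The first is \eqref{eq:count} with $\kappa=\frac25$, which is used in Theorems~\ref{thm:exponent}--\ref{thm:uniform} and supplies the exponent $\frac15$. The second is the theorem \cite{OA} that no Dirichlet $L$-function vanishes for $\Re s>\frac78$. By Littlewood's classical argument it gives
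\begin{equation}\label{eq:qrh}
\sum_{n\le y}\mu(n)\chi(n)\ll y^{7/8}(qy)^\varepsilon
\end{equation}
for every character $\chi$ modulo $q$, and hence the same bound for the sum of $\mu$ over any residue class modulo $q$. We need \eqref{eq:qrh} only for Theorem~\ref{thm:uniform} and for the case $\tau<2$ of Theorem~\ref{thm:exponent}.

As in \cite{BCLZ}, the proof of Theorem~\ref{thm:count} uses many approximations $b/r$ to $\alpha$ instead of one. In \cite{BCLZ} they are chosen to make $bd^2-ar$ a square. We make this number a product of two factors of controlled size, and view it as an edge of a graph, a device which goes back to Erd\H os \cite{Er}; see also \cite{ESS}. Too many fractions would produce a short closed walk, and this is excluded by the following instance of Runge's method \cite{Ru}.

\begin{Lem}\label{lem:runge}
Let $A\ge1$, and let $u_1,\dots,u_{2j}$ be integers of modulus at most $A$, one of which differs from all the others. Let $r,s$ be positive integers with $s\mid r$, and let $x,y$ be integers with $|x|\le Ar$, $(2x,s)=1$ and
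\[
y^2=\prod_{i=1}^{2j}(x+4u_ir),\qquad y\equiv x^j\pmod s.
\]
Then $s\ll_jA^{2j}(r/s)^j$.
\end{Lem}

\begin{proof}
The power series $(1+4T)^{1/2}$ has integer coefficients. Hence $\prod_i(1+4u_iT)^{1/2}=\sum_\nu g_\nu T^\nu$ with $g_0=1$ and integers $g_\nu\ll A^\nu$ for $\nu\le j$, and
\[
\prod_{i=1}^{2j}(1+4u_iT)-\Big(\sum_{\nu\le j}g_\nu T^\nu\Big)^2=\sum_{j<\nu\le2j}e_\nu T^\nu
\]
with integers $e_\nu\ll A^{2j}$. By our assumption on the $u_i$ the product is not the square of a polynomial, so some $e_\nu$ is non-zero. With $z=\sum_{\nu\le j}g_\nu x^{j-\nu}r^\nu$ we have
\[
(y-z)(y+z)=\sum_{j<\nu\le2j}e_\nu x^{2j-\nu}r^\nu.
\]
Since $y+z\equiv2x^j\pmod s$ is prime to $s$, it follows that $s^{j+1}\mid y-z$. If $y\ne z$, then $s^{j+1}\le|y-z|\ll(Ar)^j$, which suffices. If $y=z$, the last sum vanishes. For the least $\nu$ with $e_\nu\neq0$ we then have $r\mid e_\nu x^{2j-\nu}$, so that $s\le|e_\nu|\ll A^{2j}$.
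\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:count}$]
By a dyadic subdivision it suffices to estimate the number $R$ of fractions with $D<d\le2D$. Put
\[
Y=X^{1/2},\qquad L=D^2/Y\le Y^{1/(11l^2)},\qquad K=L^{l/(3l+2)}.
\]
Fix a small $\delta>0$, and let $Y$ be large. Distinct fractions differ by $\gg D^{-4}$, so $R\ll1+L^2$. If $K\le Y^\delta$, this gives $R\ll Y^{10\delta}$. We may therefore assume that $K>Y^\delta$, and then $K^3\le L\le K^5$. We shall prove that $R\ll Y^{3\delta}L/K$, which implies the theorem.

For $Z=(r,b)$ define the norm $|Z|=\max(|r|/Y,\,Y|r\alpha-b|)$. The unit ball has area $4$. Call $Z\in\mathbb Z^2$ primitive if $r$ and $b$ are coprime. Recall that a symmetric convex set of area $V$ contains $\mathcal O(1+V/g)$ primitive vectors lying in a given sublattice of index $g$. To a fraction $a/d^2$ and a vector $Z$ we associate
\begin{equation}\label{eq:m}
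m=bd^2-ar=r(\alpha d^2-a)-d^2(r\alpha-b),\qquad |m|\le8L|Z|.
\end{equation}
If $Z$ is primitive and $|Z|\le2K$, then $m\ne0$, for otherwise $|r|=d^2$ and $|Z|>L$.

Suppose first that there is a primitive $Z$ with $|Z|\le1/K$. We may assume $r>0$, and use the elementary count from \cite{BZ,Ba}. With $\eta=|r\alpha-b|$ we have $0<|m|\le B$, where $B=4D^2(r/X+\eta)\le8L/K$. Given $m$, equation \eqref{eq:m} confines $d$ to $\mathcal O(r^\varepsilon(m,r))$ classes modulo $r$, and to an interval of length $\lambda\le\min(D,4rD/(X\eta))$. Summing over $m$, we obtain
\[
R\ll Y^\delta B(1+\lambda/r)\ll Y^\delta(L/K+D^3/X).
\]
This suffices, since $D^3\le X$.

From now on every non-zero integer vector has norm greater than $1/K$. Fix a fraction $a/d^2$, and let $k\in(K^2,2K^2]$ be prime. The vectors with $k\mid m$ form a lattice of index $k$. By Minkowski's theorem it contains a non-zero vector of norm at most $k^{1/2}$. This vector is $h$ times a primitive one, where $h<k^{1/2}K<k$. Hence there is a primitive $Z$ with $r\ge0$, $|Z|\le2K$ and $k\mid m$. Since $0<|m|\le16K^6$, each $Z$ arises from $\mathcal O(1)$ primes $k$. So our fraction gives rise to $\gg K^2/\log Y$ different vectors $Z$.

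Among these we discard the vectors with $r\le KY^{1-\delta}$, of which there are $\mathcal O(K^2Y^{-\delta})$. For the others, let $g$ be the largest divisor of $r$ composed of primes dividing $2d$, and discard $Z$ if $g>Y^\delta$. There are $\mathcal O(Y^{\delta/2})$ integers up to $2KY$ composed of these primes, and each one exceeding $Y^\delta$ divides $r$ for $\mathcal O(K^2Y^{-\delta})$ vectors. Thus $\gg K^2/\log Y$ vectors remain for every fraction.

There are only $\mathcal O(K^2)$ primitive vectors of norm at most $2K$. We can therefore fix $Z$ and $g\le Y^\delta$ which occur for a set of $R'\gg RY^{-2\delta}$ fractions. Put $s=r/g$ and $H=16L/K$. Then $s\ge Y^{1-2\delta}$, and each of these fractions satisfies
\[
(s,2dm)=1,\qquad m=kn,\qquad K^2<k\le2K^2,\qquad0<|n|\le H
\]
with a prime $k$ and an integer $n$. Let $0\le c<r$ be the inverse of $b$ modulo $r$. Then
\[
d^2=cm+wr,\qquad w\in\mathbb Z,\qquad|w|\le|m|+4D^2/r\le20KL.
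\]
It remains to show that $R'<Y^\delta H$, so assume the contrary.

Form a bipartite multigraph with the primes $k$ on the left and the integers $n$ on the right, in which each of the $R'$ fractions is an edge joining its $k$ and its $n$. Repeatedly delete left vertices of degree less than $R'/(8K^2)$ and right vertices of degree less than $R'/(8H)$. At most half of the edges are lost. Since $H\ge K^2$, all remaining degrees are $\gg Y^\delta$. Fix a remaining left vertex $k_0$, and put $j=2l$. The number of walks of length $j$ which start at $k_0$ and repeat no edge is
\[
\gg\Big(\frac{R'^2}{K^2H}\Big)^l\gg Y^{2\delta}\Big(\frac L{K^3}\Big)^l=Y^{2\delta}K^2.
\]
If such a walk ends at $k$, and $h$ is the product of its $j-1$ interior vertices, then the product of the numbers $m$ along it is $k_0kh^2$. Hence the residue $\xi\equiv h^{-1}\prod d\pmod s$, where the product runs over the edges, satisfies $\xi^2\equiv c^jk_0k\pmod s$. So there are $\mathcal O(K^2Y^\delta)$ possibilities for the pair $(k,\xi)$. At most $j!$ walks have the same set of edges. Consequently there are two walks with the same $k$ and $\xi$, but with different sets of edges.

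Together they form a closed walk of length $2j$, in which some edge occurs exactly once. Index its edges by $1\le i\le2j$, and let $t=k_0khh'$ be the product of its $2j$ vertices, where $h$ and $h'$ belong to the two walks. Then
\[
\prod_im_i=t^2,\qquad\prod_id_i\equiv\xi^2hh'\equiv c^jt\pmod s.
\]
Moreover $m_i\mid t$, $|t|\le(32KL)^j$ and $|t/m_i|\le(32KL)^{j-1}$. Put
\[
x=4tc,\qquad u_i=tw_i/m_i,\qquad y=4^jt^{j-1}\prod_id_i,\qquad A=4(32KL)^j.
\]
We have $x+4u_ir=4td_i^2/m_i$. Hence $\prod_i(x+4u_ir)=y^2$, and $y\equiv x^j\pmod s$. Since $m/d^2=b-ra/d^2$, different edges have different values of $u_i$. Thus Lemma~\ref{lem:runge} applies, and $KL\le L^{4/3}$ gives
\[
Y^{1-2\delta}\le s\ll(KL)^{8l^2}Y^{j\delta}\le Y^{32/33+j\delta}.
\]
For small $\delta$ this is a contradiction.
\end{proof}

We now turn to $S(\alpha)$. We have
\[
S(\alpha)=\sum_{d\le N^{1/2}}\mu(d)T_d,\qquad T_d=\sum_{m\le N/d^2}e(\alpha md^2).
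\]
For squarefree $d$, choose an integer $a$ nearest to $\alpha d^2$, and write $a/d^2=b/q$ in lowest terms. Then $q$ is cubefree and $\rho\mid d$. We say that $d$ \emph{belongs} to $b/q$. For $M\ge1$ and $1\le E\le N^{1/2}$, let $\Sigma(M,E)$ be the sum of $|T_d|$ over the squarefree $d\le E$ which belong to a fraction of weight at most $M$.

\begin{Lem}\label{lem:weights}
We have $\Sigma(M,E)\ll N^\varepsilon(M+E+M^{1/5}N^{2/5})$. For every fixed $l\ge1$ we also have
\[
\Sigma(M,E)\ll N^\varepsilon\Big(M+E+M^{\frac l{3l+2}}N^{\frac{l+1}{3l+2}}+N^{\frac12-\frac1{110l^2}}\Big).
\]
\end{Lem}

\begin{proof}
If $d$ belongs to $b/q$, then $|T_d|\le d^{-2}\min(N,|\beta|^{-1})$. Summing over the multiples $d$ of $\rho$, we see that it suffices to bound the sum of the weights of the fractions which occur. Write $q=q_1q_2^2$ with $\rho=q_1q_2$, and sort the fractions into $\mathcal O(\log^3N)$ classes according to
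\[
D\le\rho<2D,\qquad U\le q_1<2U,\qquad X\le\min(N,|\beta|^{-1})<2X.
\]
In a non-empty class we have $D\le E$ and $X\le N$, and all weights are $\asymp X/D^2\ll M$. Put $L=D^2X^{-1/2}$.

The denominators are less than $4D^2/U$, so the class has $\ll1+L^2U^{-2}$ elements. This is $\ll1+L^{2/3}$ if $U>L^{2/3}$. If $U\le L^{2/3}$, we fix $q_1$ and count the reduced fractions $b/q_2^2$ near $q_1\alpha$. Provided that \eqref{eq:count} holds for the parameters in question with some $\kappa\in[\frac13,\frac12]$, the class has at most
\[
\sum_{U\le q_1<2U}R\Big(q_1\alpha;\frac{2D}U,\frac X{2U}\Big)\ll N^\varepsilon U\Big(\frac{D^3}{U^2X}+\Big(\frac{L^2}{U^3}\Big)^\kappa\Big)\ll N^\varepsilon\Big(\frac{D^3}X+L^{2\kappa}\Big)
\]
elements. In either case its total weight is $\ll N^\varepsilon(M+E+X^{1/2}L^{2\kappa-1})$, and
\[
X^{1/2}L^{2\kappa-1}=X^\kappa(X/D^2)^{1-2\kappa}\ll N^\kappa M^{1-2\kappa}.
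\]
Taking $\kappa=\frac25$ gives the first assertion. If $64L^2\le X^{1/(11l^2)}$, Theorem~\ref{thm:count} allows us to take $\kappa=\frac{l+1}{3l+2}$. Otherwise we take $\kappa=\frac25$, and note that $X^{1/2}L^{-1/5}\ll N^{1/2-1/(110l^2)}$.
\end{proof}

For $d$ close to $N^{1/2}$ we need cancellation from the M\"obius function. We follow Ghosh's treatment \cite{Gh} of quadratic sums over primes, but also make use of the sum over $m$.

\begin{Lem}\label{lem:tail}
Let $1\le P\le N^{1/30}$ and $E=N^{1/2}/P$. Suppose that $|q\alpha-a|\le q^{-1}$ with $(a,q)=1$ and $P^{10}\le q\le NP^{-10}$. Then
\[
\sum_{E<d\le N^{1/2}}\mu(d)T_d\ll N^\varepsilon E.
\]
If $P\le N^{1/200}$, this estimate holds for every real $\alpha$.
\end{Lem}

\begin{proof}
We have to bound the sum of $\mu(d)e(\alpha md^2)$ over $d>E$ and $md^2\le N$. Here $m<P^2$ and $d>P^{14}$. Apply Vaughan's identity for $\mu$ \cite[Proposition~13.5]{IK} with both parameters equal to $P^4$, and subdivide dyadically. Up to a factor $N^\varepsilon$, we are left with sums
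\[
W=\sum_{B\le m<2B}\ \sum_{U\le u<2U}\ \sum_{V\le v<2V}c_ma_ub_v\,e(\alpha mu^2v^2)
\]
with bounded coefficients, $B\le P^2$ and $BU^2V^2\le N$. They are of two types. In the first, $V\le P^4$, $a_u=1$, and $u$ is restricted to an interval depending on $m$ and $v$. In the second, $U\ge V\gg P^4$, and the conditions linking the variables have been removed by Perron's formula.

By \cite[Lemma~2.2]{Va}, Weyl differencing and the divisor bound, we have for $H,U\le N^{\mathcal O(1)}$
\begin{gather}
\sum_{h\le H}\min\big(U,\|\alpha h\|^{-1}\big)\ll N^\varepsilon(HU/q+H+q),\label{eq:lin}\\
\sum_{h\le H}\max_J\Big|\sum_{u\in J}e(\alpha hu^2)\Big|^2\ll N^\varepsilon(HU^2/q+HU+q),\label{eq:weyl}
\end{gather}
where $J$ runs over the subintervals of $[U,2U)$. Note that $N/q+q\le2NP^{-10}$ and $P^{15}\le N^{1/2}$.

For a sum of the first type, Cauchy's inequality and \eqref{eq:weyl} with $h=mv^2$ give
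\[
|W|^2\ll N^\varepsilon BV(N/q+BUV^2+q)\ll N^\varepsilon(NP^{-4}+N^{1/2}P^{11})\ll N^\varepsilon E^2.
\]
For a sum of the second type, Cauchy's inequality in $m,u$ gives, with $h=m|v^2-v'^2|$,
\[
|W|^2\ll BU\Big(BUV+N^\varepsilon\sum_{h\le8BV^2}\Big|\sum_ue(\alpha hu^2)\Big|\Big).
\]
A second application and \eqref{eq:weyl} yield
\begin{align*}
|W|^4&\ll N^\varepsilon\big(B^4U^4V^2+B^3U^2V^2(N/q+q)+B^4U^3V^4\big)\\
&\ll N^\varepsilon B^2N^2\big(V^{-2}+P^{-10}+U^{-1}\big).
\end{align*}
This is $\ll N^\varepsilon E^4$ if $U\ge P^8$. If $U<P^8$, we apply Cauchy's inequality in $m,v$ instead. With $h=|u^2-u'^2|$ we obtain
\[
|W|^2\ll BV\Big(BUV+N^\varepsilon\sum_{h\le4U^2}\Big|\sum_{m,v}e(\alpha hmv^2)\Big|\Big).
\]
Apply Cauchy's inequality in $h$, expand the square, and sum over $h$ first. The equation $mv^2-m'v'^2=n$ has $\mathcal O(N^\varepsilon BV)$ solutions if $n=0$. If $n\ne0$, it has $\mathcal O(N^\varepsilon)$ solutions for each pair $m,m'$, by Estermann's bound \cite{Es} for binary quadratic equations. Hence \eqref{eq:lin} gives
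\begin{align*}
|W|^4&\ll N^\varepsilon\big(B^3U^4V^3+B^4U^2V^2(N/q+q)+B^5U^2V^4\big)\\
&\ll N^\varepsilon\big(N^{3/2}P^{11}+N^2P^{-4}+N^{3/2}P^7\big)\ll N^\varepsilon E^4.
\end{align*}
This proves the first assertion.

For the second, choose coprime $a,q$ with $q\le NP^{-10}$ and $|q\alpha-a|\le P^{10}/N$. We may assume that $q<P^{10}$. Fix $m$, split the $d$ into classes modulo $q$, and use \eqref{eq:qrh} and partial summation. Our sum is then
\[
\ll N^\varepsilon q\big(1+N|\alpha-a/q|\big)\sum_{m<P^2}(N/m)^{7/16}\ll N^{7/16+\varepsilon}P^{89/8},
\]
which is $\ll N^\varepsilon E$ for $P\le N^{1/200}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:minor}$]
Since $\rho^2b/q$ is an integer, the weight of a fraction is at most $\min(N\rho^{-2},\|\alpha\rho^2\|^{-1})$. For $\alpha\in\mathfrak n(Q)$ all weights are therefore at most $M=N/Q$. Choose coprime $a,q$ with $q\le NQ^{-1/2}$ and $|q\alpha-a|\le Q^{1/2}/N$. Then $q>Q^{1/2}$, since otherwise $\|\alpha q^2\|\le Q/N$.

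Put $P=(Q/N^{1/2})^\theta$, where $\theta=\frac15$ for the first assertion and $\theta=\frac l{3l+2}$ for the second. In both cases $P\le N^{1/30}$ and $P^{10}\le Q^{1/2}$. With $E=N^{1/2}/P$, Lemma~\ref{lem:tail} gives $|S(\alpha)|\le\Sigma(M,E)+\mathcal O(N^\varepsilon E)$. Now $M\le E$ and $M^\theta N^{(1-\theta)/2}=E$, and in the second case $P\le N^{1/(111l^2)}$. So Lemma~\ref{lem:weights} gives $\Sigma(M,E)\ll N^\varepsilon E$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:uniform}$]
Take $M=N^{19/40}$ and $E=N^{99/200}$. By Lemmas~\ref{lem:weights} and~\ref{lem:tail}, up to an error $\mathcal O(N^\varepsilon E)$ only the $d\le E$ belonging to fractions of weight greater than $M$ contribute to $S(\alpha)$.

Such a fraction satisfies $\rho^2<N/M$ and $\rho^2|\beta|<1/M$. Put $y=\min(E,|2\beta|^{-1/2})$, so that $y\ge\rho$. The $d\le E$ belonging to the fraction are the squarefree multiples of $\rho$ up to $y$, with the possible exception of $y$ itself. For them $|\beta d^2|\le\frac12$, and so $T_d=d^{-2}I(\beta)+\mathcal O(1)$. The errors $\mathcal O(1)$ add up to $\mathcal O(E)$.

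We now extend the sum of $\mu(d)d^{-2}I(\beta)$ to all multiples of $\rho$, which gives $G(q)I(\beta)$. By \eqref{eq:qrh} the error is
\[
\ll N^\varepsilon\rho^{-7/8}y^{-9/8}\min(N,|\beta|^{-1})\ll N^\varepsilon\rho^{-7/8}\big(NE^{-9/8}+N^{7/16}\big)\ll N^\varepsilon\rho^{-7/8}E.
\]
Our fractions with $D\le\rho<2D$ lie within $1/(MD^2)$ of $\alpha$ and have denominators less than $4D^2$. So their number is $\ll1+D^2/M$. Hence the sum of $\rho^{-7/8}$ over all of them is $\ll1+(N/M)^{9/16}M^{-1}\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:exponent}$]
For the upper bounds we may assume that $\tau<\infty$. Then $\alpha d^2$ is not an integer for any squarefree $d$, and for $t>\tau$ we have $\|\alpha d^2\|\gg d^{-t}$ for all squarefree $d$. Hence every weight is at most
\[
\min\big(N\rho^{-2},\|\alpha\rho^2\|^{-1}\big)\ll N^{t/(t+2)}.
\]
Apply Lemma~\ref{lem:weights} with $M\asymp N^{t/(t+2)}$. If $\tau\ge2$ we take $E=N^{1/2}$. If $\tau<2$ we take $E=N^{99/200}$ and use Lemma~\ref{lem:tail} for the larger $d$. Letting $t\to\tau$ gives the stated upper bounds.

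For the lower bound we first show that
\begin{equation}\label{eq:rational}
S(b/q,N)=G(q)N+\mathcal O(N^{1/2+\varepsilon})
\end{equation}
if $(b,q)=1$ and $q\le N^{1/2}$ is cubefree. Indeed, the $d$ with $q\mid d^2$ contribute $G(q)N+\mathcal O(N^{1/2})$. Every other squarefree $d$ belongs to a fraction $b'/q'\ne b/q$. Its distance from $b/q$ is at least $1/(qq')$, so its weight is at most $q$. Lemma~\ref{lem:weights} with $M=E=N^{1/2}$ now gives \eqref{eq:rational}.

Suppose that $\tau\ge2$ and that $S(\alpha,y)\ll y^s$ for all $y\ge1$, where $s\ge0$. Let $0<t<\tau$ and $t'>\max(t,2)$. Choose a large squarefree $d$ with $\|\alpha d^2\|\le d^{-t}$, let $b/q$ be the fraction to which it belongs, and put $N=d^{t'+2}$. We have $q\le d^2\le N^{1/2}$ and $|G(q)|\gg d^{-2}$. Since $t'>2$, the main term in \eqref{eq:rational} dominates. Together with partial summation this gives
\[
d^{t'}\ll|S(b/q,N)|\ll N^s\big(1+N|\alpha-b/q|\big)\ll d^{s(t'+2)+t'-t}.
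\]
Hence $s\ge t/(t'+2)$. Letting $t\to\tau$ with $t'/t\to1$, we obtain $\sigma(\alpha)\ge\tau/(\tau+2)$.
\end{proof}

\end{document}
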